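# A local criterion for the Cohen–Macaulay connectivity of skeleta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klee and Novik proved that the $(d-c)$-skeleton of a $c$-banner homology $(d-1)$-sphere is $2c$-Cohen–Macaulay. We show that it suffices to forbid empty triangles in links of dimension at most $d-c+1$. This condition is also necessary if the conclusion is to pass to links. As a consequence, the banner-number correction in the bounds of Björner–Vorwerk, Klee–Novik and Adiprasito–Goodarzi–Varbaro can be deleted unless it takes its largest possible value. The theorem belongs to a sharp family of bounds, extends to manifolds and to singular spaces, and has a homotopy version. For banner spheres themselves we improve the bound $2c$ and determine when it is attained.

## 1. Introduction

All complexes are finite, and homology is taken over an arbitrary fixed field. We write $\Delta[W]$ for the subcomplex induced on $W$, and $\Delta-W$ for the subcomplex induced on the other vertices. We abbreviate $F\cup\{u\}$ and $F\setminus\{u\}$ to $F+u$ and $F-u$. The *size* of a face is its number of vertices. A *missing face* is a minimal nonface, and an *empty triangle* is a missing face of size 3. In a *homology sphere*, every link, including that of the empty face, has the homology of a sphere of the appropriate dimension.

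A complex is *$q$-CM* if deleting any set of fewer than $q$ vertices leaves a Cohen–Macaulay complex of the same dimension. The terms *$q$-Buchsbaum* and *$q$-homotopy CM* are defined in the same way. A graph is $q$-CM exactly when it is $q$-connected.

A clique $T$ in the graph of $\Delta$ is *critical* if $T-v\in\Delta$ for some $v\in T$. The complex is *$c$-banner* if every critical clique of size greater than $c$ is a face. This condition weakens as $c$ grows, and 2-banner means flag.

### Previous results

Let $\Delta$ have dimension $d-1$.

1. Athanasiadis [At] proved that flag pseudomanifolds have $(2d-2)$-connected graphs. Goff, Klee and Novik [GKN] proved that $\operatorname{Skel}_{d-c}\Delta$ is $2c$-CM for flag homology spheres, and $2c$-homotopy CM for flag PL spheres.

2. The main theorem of Klee and Novik [KN, Theorem 5.1] says that $\operatorname{Skel}_{d-c}\Delta$ is $2c$-CM for $c$-banner homology spheres. Suppose only that the links of all faces of size $b$ are $(c-b)$-banner, where $b\le c-2$. Then their bound is $2c-b$ [KN, Theorem 6.2].

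3. For graphs, that is, for $c=d-1$, the bound $2d-2-b$ is due to Björner and Vorwerk [BV] for normal pseudomanifolds. Adiprasito, Goodarzi and Varbaro [AGV] extended it to minimal cycles. The least admissible $b$ is the *banner number*. It is set to $d-2$ if no $b\le d-3$ is admissible.

4. Balletti [Ba] proved that the graph is $\lceil p(d-1)/(p-1)\rceil$-connected if all missing faces have size at most $p$. His result holds for *vertex-minimal $(d-1)$-cycles*: complexes with $\tilde H_{d-1}\neq0$ whose proper induced subcomplexes have $\tilde H_{d-1}=0$. These include minimal cycles and, over $\mathbb F_2$, all pseudomanifolds.

### New results

For a nonface $T$, put
$$P(T)=\{v\in T: T-v\in\Delta\}.$$

**Definition.** A complex satisfies $L(c,p)$ if $|P(T)|\le p$ for every nonface $T$ with $|T|>c$.

Equivalently, no link of a face of size at least $c-p$ has a missing face of size $p+1$ (Lemma 5). For a pure $(d-1)$-complex, $L(c,2)$ therefore says that **links of dimension at most $d-c+1$ have no empty triangles**.

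Call a pure complex *$r$-normal* if the following hold for every nonempty face $F$:

- if $\dim\operatorname{lk}F\le r$, then $\operatorname{lk}F$ is a homology sphere;
- if $\dim\operatorname{lk}F>r$, then $\tilde H_j(\operatorname{lk}F)=0$ for $j<r$.

Homology manifolds, orientable or not, are $r$-normal for every $r$. Connected 1-normal complexes of positive dimension are the normal pseudomanifolds. The property passes to links and to smaller values of $r$.

**Theorem 1.** *Let $2\le p\le c\le d$, and put*
$$r=d-c,\qquad q=\left\lceil \frac{pc}{p-1}\right\rceil .$$
*Let $\Delta$ be an $r$-normal $(d-1)$-complex satisfying $L(c,p)$.*

*(a) If $|W|<q$, then $H_j(\Delta,\Delta-W)=0$ for all $j\le r$.*

*(b) The complex $\operatorname{Skel}_r\Delta$ is $q$-Buchsbaum. It is $q$-CM if $\tilde H_j(\Delta)=0$ for $j<r$, and in particular if $\Delta$ is a homology sphere.*

*(c) If $\Delta$ is a PL sphere, then $\operatorname{Skel}_r\Delta$ is $q$-homotopy CM.*

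*The value $q$ is best possible for all $p,c,d$, even among polytopal spheres.*

For $p=2$ we have $q=2c$. Every $c$-banner complex satisfies $L(c,2)$, so Theorem 1 contains the Klee–Novik theorem. (Their remaining case, $c=1$, is the classical fact that homology spheres are 2-CM.)

The hypothesis of Theorem 1 is exact in the following sense.

**Theorem 2.** *Let $\Delta$ be a homology $(d-1)$-sphere, let $2\le p\le c\le d$, and put $r=d-c$. The following are equivalent.*

*(i) $\Delta$ satisfies $L(c,p)$.*

*(ii) For every face $F$ with $0\le|F|\le c-p$, the complex $\operatorname{Skel}_r(\operatorname{lk}F)$ is $\lceil p(c-|F|)/(p-1)\rceil$-CM.*

*(iii) For every face $F$ of size $c-p$, the complex $\operatorname{Skel}_r(\operatorname{lk}F)$ is $(p+2)$-CM.*

The loss of $b$ in results 2 and 3 above does not actually occur.

**Corollary 3.**

*(a) Let $\Delta$ be a homology $(d-1)$-sphere and let $0\le b\le c-2\le d-2$. If the links of all faces of size $b$ are $(c-b)$-banner, then $\operatorname{Skel}_{d-c}\Delta$ is $2c$-CM.*

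*(b) Let $d\ge3$ and $p\geq 2$. The graph of a vertex-minimal $(d-1)$-cycle satisfying $L(d-1,p)$ is $\lceil p(d-1)/(p-1)\rceil$-connected. In particular, a $(d-1)$-dimensional pseudomanifold or minimal cycle with banner number at most $d-3$ has a $(2d-2)$-connected graph.*

The gain can approach a factor of two. In Section 6 we construct polytopal spheres for which the earlier results give at most $c+2$, while Theorem 1 gives $2c$.

Finally, we strengthen the conclusion under the original banner hypothesis. Let $O_m$ be the boundary of the $m$-dimensional cross-polytope.

**Theorem 4.** *Let $\Delta$ be a $c$-banner homology $(d-1)$-sphere, where $1\le c\le d$. Let $m$ be the largest integer such that $\Delta$ has an induced copy of $O_m$. Then $\operatorname{Skel}_{d-c}\Delta$ is $\max\{2c,\,3c-m\}$-CM. It is $(2c+1)$-CM if and only if $\Delta$ has no induced copy of $O_c$.*

### Method and credit

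The proofs in [BV, KN, AGV] induct on links and gain only one vertex at each non-banner step. We instead take a nontrivial cycle of minimum support, cone it towards each vertex as far as the complex allows, and average.

Averaging over cone points comes from the coboundary-expansion estimates of Linial–Meshulam and Meshulam–Wallach [LM, MW]. For ordinary real homology, Lemma 7 below also follows from Laplacian estimates in the style of Forman [Fo]. The numbers $|P(T)|$ appear in that setting in Lew [Le] and Bartmann–Keller [BK]. Our argument works in every characteristic, with twisted incidence coefficients, and for fundamental groups.

## 2. Preliminaries

Reisner's criterion gives the following for any complex $\Gamma$.

**(R)** $\operatorname{Skel}_r\Gamma$ is Cohen–Macaulay of dimension $r$ if and only if $\tilde H_j(\operatorname{lk}_\Gamma F)=0$ for all $F\in\Gamma$ and all $j<r-|F|$.

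Here $j=-1$ is included, and $\tilde H_{-1}(\{\emptyset\})\ne0$. If $\Gamma$ has a vertex and the vanishing holds for all nonempty $F$, then the skeleton is Buchsbaum of dimension $r$.

We also use Alexander duality in a homology sphere $\Sigma$ of dimension $e$.

**(A)** $\tilde H_j(\Sigma-W)\cong\tilde H^{e-j-1}(\Sigma[W])$.

**Lemma 5.**

*(a) $L(c,p)$ holds if and only if no link of a face of size at least $c-p$ has a missing face of size $p+1$.*

*(b) If $\Delta$ satisfies $L(c,p)$, so do its induced subcomplexes. Moreover, $\operatorname{lk}F$ satisfies $L(c',p)$ for all $c'\ge c-|F|$.*

*(c) If $0\le b\le c-2$ and the links of all faces of size $b$ are $(c-b)$-banner, then $L(c,2)$ holds.*

*(d) If all missing faces have size at most $p$, then $L(c,p)$ holds for every $c$.*

*Proof.* (a) Let $T$ be a nonface with $|T|>c$, and let $Q\subseteq P(T)$ have size $p+1$. Then $T\setminus Q$ is a face of size at least $c-p$, and $Q$ is a missing face of its link. Conversely, if $Q$ is a missing face of $\operatorname{lk}G$, then $G\cup Q$ is a nonface and $Q\subseteq P(G\cup Q)$.

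(b) The first claim is immediate. If $T$ is a nonface of $\operatorname{lk}F$, then $T\cup F$ is a nonface of $\Delta$, and $P_{\operatorname{lk}F}(T)\subseteq P_\Delta(T\cup F)$.

(c) Suppose $T$ is a nonface with $|T|>c$, and $Q\subseteq P(T)$ has size 3. Choose $F\subseteq T\setminus Q$ of size $b$. Every pair in $T\setminus F$ avoids some vertex of $Q$, so it is an edge of $\operatorname{lk}F$. Thus $T\setminus F$ is a critical clique of $\operatorname{lk}F$ of size greater than $c-b$. It is not a face of that link, a contradiction.

(d) The set $P(T)$ lies in every missing face contained in $T$. ∎

## 3. The averaging argument

Throughout this section, $s\ge2$, $p\geq2$, and $K$ is a complex with $n$ vertices such that
$$n<\frac{ps}{p-1},\qquad |P(T)|\le p\ \text{ for every nonface $T$ of size } s+1. \tag{$*$}$$

**Lemma 6.** *Let $Z$ be a nonempty family of faces of size $s$. Suppose that for every vertex $u$ we have a family $Z_u$ of faces of size $s$ such that:*

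*(i) if $F\in Z_u$ and $u\notin F$, then $F\in Z$ and $F+u\notin K$;*

*(ii) no set of size $s-1$ lies in exactly one member of $Z_u$.*

*Then $|Z_u|<|Z|$ for some $u$.*

*Proof.* Let $B_u=\{F\in Z: F+u\notin K\}$. We claim that every $E\in Z_u$ lies in $F+u$ for some $F\in B_u$.

If $u\notin E$, take $F=E$, using (i). If $u\in E$, then (ii) gives a second member $F\in Z_u$ containing $E-u$. This $F$ avoids $u$, so $F\in B_u$ by (i), and $E\subseteq F+u$.

Each nonface $F+u$ contains at most $p$ faces of size $s$. Hence $|Z_u|\le p|B_u|$. A given $F\in Z$ belongs to $B_u$ for at most $n-s$ vertices $u$. Therefore
$$\sum_u|Z_u|\le p(n-s)|Z|<n|Z|. \qquad ∎$$

**Lemma 7.** *Let $A_t$ be the vector space whose basis is the set of faces of $K$ of size $t$. Let*
$$A_{s+1}\xrightarrow{\ \partial\ }A_s\xrightarrow{\ \partial\ }A_{s-1}$$
*be linear maps with $\partial\partial=0$, such that the coefficient of $G$ in $\partial F$ is nonzero exactly when $G\subset F$. Then the sequence is exact at $A_s$. In particular, $\tilde H_{s-1}(K)=0$.*

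*Proof.* Otherwise, choose $z\in\ker\partial\setminus\operatorname{im}\partial$ whose support $Z$ has minimum cardinality.

Fix a vertex $u$. For each face $F$ of size $s$ with $u\notin F$ and $F+u\in K$, subtract from $z$ the multiple of $\partial(F+u)$ that cancels the coefficient of $F$. All other terms of $\partial(F+u)$ contain $u$, so these cancellations do not interfere with each other. Call the result $z_u$, and let $Z_u$ be its support.

Condition (i) of Lemma 6 holds by construction. Condition (ii) holds because $\partial z_u=0$ and all incidence coefficients are nonzero. So some $z_u$ has smaller support than $z$. But $z_u$ is homologous to $z$, which contradicts the choice of $z$. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

### Proof of Theorem 1(a)

Put $K=\Delta[W]$. Since $|W|<pc/(p-1)$, the complex $K$ satisfies $(*)$ for every $s\ge c$.

Let $X$ be the barycentric subdivision of $\Delta$. For a nonempty face $F$, let $D(F)\subseteq X$ be its dual block, the order complex of $\{G\in\Delta:G\supseteq F\}$. It is a cone with apex $F$. Its base $\dot D(F)$ is isomorphic to the barycentric subdivision of $\operatorname{lk}F$.

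For $-1\le j\le d-1$, let $X_j$ be the order complex of
$$\{F\in\Delta\setminus\{\emptyset\}:\ F\not\subseteq W\ \text{ or }\ |F|\ge d-j\}.$$
Then $X_{d-1}=X$. The order-preserving retraction $F\mapsto F\setminus W$ shows that $X_{-1}$ deformation retracts onto the subdivision of $\Delta-W$. It therefore suffices to show that $H_i(X,X_{-1})=0$ for $i\le r$.

The complex $X_j$ is obtained from $X_{j-1}$ by attaching $D(F)$ along $\dot D(F)$, for each $F\in K$ of size $d-j$. Thus
$$H_i(X_j,X_{j-1})\cong\bigoplus_{F\in K,\ |F|=d-j}\tilde H_{i-1}(\operatorname{lk}_\Delta F). \tag{1}$$
The links in this sum have dimension $j-1$. Note that $r+1\le d-1$, because $c\ge2$.

For $j>r+1$, the group (1) vanishes when $i\le r$, by $r$-normality. Hence $H_i(X,X_{r+1})=0$ for $i\le r$, and
$$H_i(X_{r+1},X_{-1})\longrightarrow H_i(X,X_{-1})\quad\text{is onto for } i\le r. \tag{2}$$

For $0\le j\le r+1$, the links in (1) are homology spheres. So (1) vanishes unless $i=j$, and $C_j=H_j(X_j,X_{j-1})$ has a basis indexed by the faces of $K$ of size $d-j$. As in cellular homology, the chain complex $C_\bullet$ computes $H_*(X_{r+1},X_{-1})$.

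The basis element indexed by $F$ is the cone over a fundamental cycle of $\dot D(F)$. A fundamental cycle of a homology sphere is nonzero on every facet. So, for faces $F,F'\in K$ with $|F'|=|F|+1$, the coefficient of $F'$ in the boundary of $F$ is nonzero exactly when $F\subset F'$.

Fix $0\le i\le r$ and put $s=d-i\ge c$. The dual sequence
$$C_{i-1}^*\to C_i^*\to C_{i+1}^*$$
satisfies the hypotheses of Lemma 7, so it is exact. (When $i=0$, the first term is zero and $K$ has no faces of size $d+1$.) Thus $H_i(C_\bullet)=0$, and (2) finishes the proof. ∎

### Proof of Theorem 1(b)

Let $|W|<q$, and let $F\in\Delta-W$ have size at most $r$. Put $\Lambda=\operatorname{lk}_\Delta F$ and $r'=r-|F|$. Then $\Lambda$ is $r'$-normal, has dimension $c+r'-1$, and satisfies $L(c,p)$. Part (a) gives
$$H_j(\Lambda,\Lambda-W)=0\qquad(j\le r').$$

The case $j=0$ shows that $\Lambda-W$ has a vertex. The long exact sequence gives $\tilde H_j(\Lambda-W)\cong\tilde H_j(\Lambda)$ for $j<r'$. If $F\neq\emptyset$, these groups vanish by $r$-normality of $\Delta$. If $F=\emptyset$, they vanish under the additional hypothesis in (b). Since $\Lambda-W=\operatorname{lk}_{\Delta-W}F$, both assertions follow from (R) and the comment after it. ∎

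### Proof of Theorem 1(c)

We must show that $\operatorname{lk}_\Delta F-W$ is $(r-|F|-1)$-connected for every $F\in\Delta-W$ with $|F|\le r$. The homology vanishing just proved holds over every field, and hence over $\mathbb Z$. Links in PL spheres are PL spheres, and they inherit $L(c,p)$. By the Hurewicz theorem, it is therefore enough to prove that $\Delta-W$ is simply connected when $r\ge2$.

Put $s=d-2\ge c$. The dual blocks form a regular CW decomposition of the sphere $X$. The space $Y=X_{-1}\simeq\Delta-W$ is the connected subcomplex formed by the cells $D(F)$ with $F\notin K$. Let $\pi=\pi_1(Y)$.

Using a spanning tree, label the oriented edges of $Y$ by elements of $\pi$ so that the product along each based closed path is its homotopy class. Opposite orientations receive inverse labels. Consider all extensions of this labelling to the edges of the dual decomposition of $X$. Call a 2-cell *flat* if the product around its boundary is 1. All 2-cells of $Y$ are flat.

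Choose an extension minimizing the cardinality of
$$Z=\{F:|F|=s,\ D(F)\text{ is not flat}\}\subseteq K,$$
and suppose $Z\neq\emptyset$.

Fix $u\in W$. For each $F$ of size $s$ with $u\notin F$ and $F+u\in K$, change the label of the edge $D(F+u)$ so that $D(F)$ becomes flat. This is allowed because the edge is not in $Y$, and possible because it occurs exactly once on the boundary of $D(F)$. Every other 2-cell containing this edge is dual to a face containing $u$, so the changes do not interfere. The family $Z_u\subseteq K$ indexing the non-flat cells of the new labelling therefore satisfies condition (i) of Lemma 6.

For condition (ii), let $G$ be a face of size $s-1$. The 2-cells $D(F)$ with $F\supset G$ tile the 2-sphere $\dot D(G)$. The boundary of any one of them is null-homotopic in the union of the others. So if all the others are flat, it is flat too.

Lemma 6 now contradicts minimality. Hence $Z=\emptyset$, and the labelling defines a homomorphism $\pi_1(X)\to\pi$. The composite $\pi\to\pi_1(X)\to\pi$ is the identity. Since $X$ is a sphere of dimension at least 3, we conclude that $\pi=1$. ∎

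### Sharpness of Theorem 1

We use joins of simplex boundaries, as in [Ne, Ba]. Write $c=a_1+\dots+a_t$, where $t=\lceil c/(p-1)\rceil$ and $1\le a_i\le p-1$. Let $S$ be the join of the boundaries of simplices of dimensions $a_1,\dots,a_t$. It has $c+t=q$ vertices.

The polytopal $(d-1)$-sphere $S*O_r$, with $O_0=\{\emptyset\}$, satisfies $L(c,p)$ by Lemma 5(d). Deleting the vertices of $S$ leaves a sphere of dimension $r-1$. So its $r$-skeleton is not $(q+1)$-CM. ∎

### Proof of Theorem 2

The implication (i)⇒(ii) follows from Lemma 5(b) and Theorem 1, applied to $\operatorname{lk}F$ with parameters $d-|F|$ and $c-|F|$. The implication (ii)⇒(iii) holds because $\lceil p^2/(p-1)\rceil=p+2$.

Suppose (i) fails. Then some face $G$ with $|G|\ge c-p$ has a missing face $Q$ of size $p+1$ in its link. The set $Q$ induces a $(p-1)$-sphere in $\operatorname{lk}G$. By (A),
$$\tilde H_j(\operatorname{lk}G-Q)\ne0\quad\text{for } j=d-|G|-p-1.$$
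Choose $F\subseteq G$ of size $c-p$. Then $j=r-|G\setminus F|-1$. So the face $G\setminus F$ violates (R) for $\Gamma=\operatorname{lk}F-Q$, and (iii) fails. ∎

### Proof of Corollary 3

Part (a) follows from Lemma 5(c) and Theorem 1.

For (b), we use the Mayer–Vietoris argument of [Ba]. If $\Delta-W$ is disconnected, then $\Delta$ is a union of two proper induced subcomplexes meeting in $\Delta[W]$. By vertex-minimality, $\tilde H_{d-1}(\Delta)$ injects into $\tilde H_{d-2}(\Delta[W])$. Lemma 7 with $s=d-1$ gives $|W|\ge p(d-1)/(p-1)$.

Lemma 7 with $s=d$ shows that $\Delta$ has at least $pd/(p-1)$ vertices, which exceeds $\lceil p(d-1)/(p-1)\rceil$. This proves the connectivity bound. The last assertion follows from Lemma 5(c) with $c=d-1$. ∎

## 5. Proof of Theorem 4

**Lemma 8.** *Let $s\ge1$, and let $K$ be an $s$-banner complex with $n$ vertices and $\tilde H_{s-1}(K)\neq0$. Then $K$ has an induced copy of $O_t$ for some $1\le t\le s$ with $n\ge3s-t$.*

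*Proof.* We first find, by induction on $s$, an integer $1\le t\le s$ with $n\ge3s-t$ and a face $\sigma$ of size $s-t$ whose link has an induced copy of $O_t$.

For $s=1$, take $\sigma=\emptyset$ and two vertices in different components.

Let $s\ge2$. Induced subcomplexes remain $s$-banner, so we may assume that $K$ is vertex-minimal with $\tilde H_{s-1}(K)\ne0$. Mayer–Vietoris then gives $\tilde H_{s-2}(\operatorname{lk}v)\neq0$ for every vertex $v$. This link is $(s-1)$-banner, since adding $v$ to one of its critical cliques gives a critical clique of $K$. If some $v$ has at least two non-neighbours, its link has at most $n-3$ vertices. In that case we apply induction to the link and add $v$ to $\sigma$.

Otherwise, the nonedges of $K$ form a matching. Let $\widehat K$ be the clique complex of the graph of $K$. We claim that $\tilde H_{s-1}(K)\to\tilde H_{s-1}(\widehat K)$ is injective.

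Suppose a cycle $z$ of $K$ equals $\partial(a+b)$, where $a$ is supported on faces of $K$ and $b$ on nonface cliques of size $s+1$. Such cliques contain no face of $K$ of size $s$, because $K$ is $s$-banner. So $\partial b=z-\partial a$ is supported both outside $K$ and inside $K$. It is therefore zero, which proves the claim.

It follows that $\widehat K$ is not a cone. Hence the matching is perfect, $\widehat K=O_{n/2}$, and $n=2s$. A proper subcomplex of $O_s$ has no homology in degree $s-1$, so $K=O_s$. Take $t=s$ and $\sigma=\emptyset$. This completes the induction.

It remains to check that the copy of $O_t$ is induced in $K$ itself. Suppose two antipodal vertices $x,y$ of it are adjacent in $K$. Choose a facet $G$ of $O_t$ containing $x$. Then $\sigma\cup G\cup\{y\}$ is a critical clique of size $s+1$, and hence a face. This makes $xy$ an edge of $\operatorname{lk}\sigma$, a contradiction. ∎

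*Proof of Theorem 4.* The bound $2c$ has already been established. Put $r=d-c$, and suppose $\operatorname{Skel}_r(\Delta-W)$ is not Cohen–Macaulay of dimension $r$. By (R) and (A), there are a face $F$ disjoint from $W$ and an integer $s\ge c$ such that
$$\tilde H_{s-1}\big(\operatorname{lk}_{\Delta[W\cup F]}F\big)\ne0.$$

For any complex $N$ with a vertex $v$, the sequence
$$\tilde H_{i+1}(N)\to\tilde H_i(\operatorname{lk}_Nv)\to\tilde H_i(N-v)$$
is exact. Applying it to the vertices of $F$ one at a time gives a subset $F'\subseteq F$ with
$$\tilde H_{s+|F'|-1}(\Delta[W\cup F'])\neq0.$$
This induced subcomplex is $(s+|F'|)$-banner. Lemma 8 yields $|W|+|F'|\ge3(s+|F'|)-m$, so $|W|\ge3c-m$.

If $\Delta$ has no induced $O_c$, then $m\le c-1$ and the bound is at least $2c+1$. Conversely, if $W$ induces a $(c-1)$-sphere, then $\tilde H_{r-1}(\Delta-W)\ne0$ by (A). So an induced $O_c$ prevents the skeleton from being $(2c+1)$-CM. ∎

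The bound is attained for every $1\le c\le 2m$ by the join of $m$ pentagons. This sphere is flag, and its largest induced cross-polytope is $O_m$. For $c\le m$ it contains an induced $O_c$. For $m\le c\le2m$, take $c-m$ whole pentagons and a nonadjacent pair from each of the others. These $3c-m$ vertices induce a $(c-1)$-sphere.

## 6. Examples

### The size of the improvement

**Proposition 9.** *For all $3\le c\le d$ there is a polytopal $(d-1)$-sphere $\Delta$ satisfying $L(c,2)$ such that:*

*(i) for each $0\le b\le c-3$, some face of size $b$ has a link that is not even $(d-b)$-banner;*

*(ii) $\Delta$ has a missing face of size $c$.*

*Proof.* Take disjoint sets $A$, $B$, $\{u\}$ with $|A|=c-3$ and $|B|=d-c+3$. Let $K_1$ have the facets $A\cup B$ and $A\cup\{u,x\}$ for $x\in B$. A nonface $T$ of $K_1$ contains $u$ and at least two vertices of $B$. If $|T|>c$, it contains at least three vertices of $B$, so $P(T)=\{u\}$.

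Let $K_2$ be the boundary of a simplex on $c$ further vertices, and put $K=K_1\sqcup K_2$. Each $K_i$ embeds in the boundary of a $d$-simplex with one facet removed. Joining two such simplices by a long chain of stacked simplices embeds $K$ in the boundary $S$ of a stacked $d$-polytope.

Stellarly subdivide all faces of $S$ outside $K$, in order of decreasing dimension. The result $S'$ is polytopal. Its faces are the sets
$$\tau\cup\{v_{\sigma_1},\dots,v_{\sigma_k}\},\qquad \tau\in K,\quad \tau\subset\sigma_1\subsetneq\dots\subsetneq\sigma_k,\quad\sigma_i\in S\setminus K,$$
where $k\geq0$. In particular, $K$ is induced in $S'$. Repeat the operation on the pair $(S',K)$ to obtain $\Delta$.

A clique of $\Delta$ not contained in $V(K)$ consists of a nonempty chain of new vertices $v_{\sigma_1},\dots,v_{\sigma_k}$ and a set $\tau\subseteq\sigma_1\cap V(K)$. Since $K$ is induced in $S'$, we have $\tau\in K$, so this clique is a face.

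Every nonface $T$ with $|P(T)|\ge3$ is a clique. It therefore lies in $V(K_1)$ or in $V(K_2)$, and so has size at most $c$. Thus $L(c,2)$ holds.

For $F\subseteq A$, the set $(A\setminus F)\cup B\cup\{u\}$ is a critical clique of $\operatorname{lk}_\Delta F$ of size $d-|F|+1$, and it is not a face. This proves (i). The vertex set of $K_2$ proves (ii). ∎

By (i) with $b=0$, the main theorem of [KN] applies to no skeleton of this sphere. Their bound $2c-b$ requires $b\ge c-2$, so it gives at most $c+2$. Theorem 1 gives $2c$. For graphs, where $c=d-1$, the bounds of [BV], [AGV] and [Ba] are all at most $d+1$, whereas ours is $2d-2$.

### Double Cohen–Macaulayness is not enough

Theorem 4.1(1) of [GKN] states the bound $2c$ for all flag 2-CM complexes. It is valid for spheres, but fails in that generality.

Glue two copies of $O_3$ along a triangle, and keep the triangle as a face. The result is flag. It and each of its single-vertex deletions is a union of two 2-dimensional Cohen–Macaulay complexes meeting in a triangle or an edge. By Mayer–Vietoris, all these unions are Cohen–Macaulay, so the complex is 2-CM. Yet the three shared vertices disconnect its graph, whereas the bound $2c$ with $c=2$ would make the graph 4-connected.

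Thus $r$-normality in Theorem 1 cannot be replaced by the 2-CM property. None of our proofs uses that statement of [GKN].
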